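\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathsf{m}}
\newcommand{\fd}{\mathsf{d}}
\newcommand{\fc}{\mathsf{c}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\rank}{rank}

\title{The lemon law for random Lindblad generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Keywords} Random matrices, Lindblad generator, Brown measure,
spectral gap, Schwinger--Dyson equation.

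\noindent
{\bf Mathematics Subject Classification:} 60B20 (46L54, 81S22)

\begin{abstract}
We consider the generator of a quantum Markov semigroup on $N\times N$
matrices with $k$ Gaussian jump operators and a GUE Hamiltonian. If
$k\to\infty$ with $N$, at any speed, we prove that the rescaled spectrum
converges, both as a measure and as a set. Without Hamiltonian, the limit
is the lemon predicted by Denisov et al. For fixed $k\geq2$ and no
Hamiltonian, we prove that the spectral gap tends to $(1-k^{-1/2})^2$.
\end{abstract}

\section{The problem}

In \cite{lemon}, Denisov, Laptyeva, Tarnowski, Chru\'sci\'nski and
\.Zyczkowski asked for the spectrum of a typical Markovian open quantum
system. The model is as follows. Let $G_1,\ldots,G_k$ be independent
$N\times N$ Ginibre matrices, with complex Gaussian entries of variance
$1/N$, and let $F_i$ be the traceless part of $G_i$. Let $H$ be an
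independent GUE matrix with entries of variance $1/N$, and fix
$\alpha\geq0$. The random Lindblad generator is the linear map on
$M_N(\C)$ given by
\begin{equation}\label{eq-L}
\cL(v)=-\frac{i\alpha}{\sqrt k}[H,v]+\frac1k\sum_{j=1}^k
\Big(F_jvF_j^*-\frac12F_j^*F_jv-\frac12vF_j^*F_j\Big).
\end{equation}
Its values are traceless. Its spectrum therefore consists of the
stationary eigenvalue $0$ and of the eigenvalues
$\lambda_1,\ldots,\lambda_{N^2-1}$ of its restriction to traceless
matrices. The spectral gap is $\gamma_N=-\max_j\Re\lambda_j$.

For $k=N^2-1$ and $\alpha=0$, it is predicted in \cite{lemon} that the
points $\sqrt k(\lambda_j+1)$ fill a region shaped like a lemon, and that
none of them stays away from it. The evidence is numerical, together with
a computation for a surrogate model in which the map
$v\mapsto\sum_jF_jvF_j^*$ is replaced by an independent Ginibre matrix of
size $N^2$. See \cite{TY} for the predicted density, \cite{HTDZ} for the
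effect of the Hamiltonian, and \cite{SRD} for a recent review.

We prove this prediction, for all $\alpha$ and whenever $k\to\infty$. To
describe the limit, let $\fs_1,\fs_2$ be free standard semicircular
elements, set
$$\fm=\tfrac12\fs_1+i\alpha\fs_2\,,\qquad \fd=\fm\otimes1+1\otimes\fm\,,$$
and let $\fc$ be a standard circular element, $*$-free from $\fd$. With
$\tau$ denoting the trace, let
$\mu_\alpha=(2\pi)^{-1}\Delta_z\,\tau(\log|\fc-\fd-z|)$ be the Brown
measure of $\fc-\fd$. Define
$$f(z)=\tau(|z+\fd|^{-2})\in(0,\infty]\,,\qquad
\Sigma_\alpha=\overline{\{z\in\C:f(z)>1\}}\,.$$
By a theorem of Zhong \cite{Zh}, valid for any bounded element in place of
$\fd$, the measure $\mu_\alpha$ is carried by $\Sigma_\alpha$ and has a
strictly positive density on the open set $\{f>1\}$. Thus $\Sigma_\alpha$
is its support. Our main result reads as follows.

\begin{theorem}\label{theo-lemon}
Let $\alpha\geq0$ and assume that $k=k(N)\to\infty$. Set
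$z_j=\sqrt k(\lambda_j+1)$. Then the empirical measure of
$z_1,\ldots,z_{N^2-1}$ converges weakly in probability to $\mu_\alpha$,
and the set $\{z_1,\ldots,z_{N^2-1}\}$ converges in probability to
$\Sigma_\alpha$ for the Hausdorff distance.
\end{theorem}

The method also applies to a fixed number of jump operators, a regime
studied at the physical level of rigor in \cite{Can,COOG,SRP}. Let
$x_\pm=(1\pm k^{-1/2})^2$, let
$$\pi_k(dx)=\frac{k\sqrt{(x_+-x)(x-x_-)}}{2\pi x}\,
{\bf 1}_{[x_-,x_+]}(x)\,dx$$
be the Marchenko--Pastur law, and set
$$\Lambda_k=[-x_+,-x_-]\cup\Big\{\lambda\in\C:
\iint\frac{xy\,\pi_k(dx)\pi_k(dy)}{|\lambda+(x+y)/2|^2}\geq k\Big\}.$$

\begin{theorem}\label{theo-fixed}
Let $\alpha=0$ and fix $k\geq2$. Then, in probability,
$$\max_j{\rm dist}(\lambda_j,\Lambda_k)\to0\qquad\mbox{and}\qquad
\gamma_N\to(1-k^{-1/2})^2\,.$$
There is an absolute constant $k_0$ such that, for $k\geq k_0$, the
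empirical measure of the $\lambda_j$ converges weakly in probability to
the Brown measure of
\begin{equation}\label{eq-freeL}
\frac1k\sum_{j=1}^k\Big(\fc_j\otimes\fc_j-\frac12\fc_j^*\fc_j\otimes1
-\frac12\,1\otimes\fc_j^*\fc_j\Big),
\end{equation}
where the $\fc_j$ are $*$-free standard circular elements.
\end{theorem}

The value of the gap is the one predicted in \cite{Can,SRP}. For fixed
$k$, we do not claim that the eigenvalues fill $\Lambda_k$.

\begin{remark}
If $\alpha=0$ and $\varsigma$ is the semicircle law on $[-2,2]$, then
$$f(z)=\iint\frac{\varsigma(dx)\varsigma(dy)}{|z+(x+y)/2|^2}\,,$$
and $\Sigma_0$ is the lemon of \cite{lemon}. It contains $[-2,2]$, by
Lemma \ref{lem-set} below. For $\Re z>2$, the arithmetic-geometric mean
inequality gives $f(z)<(\int(2+x)^{-1}\varsigma(dx))^2=1$. Hence
$\sqrt k(1-\gamma_N)\to2$ in probability when $k\to\infty$. In
\cite{lemon} the generator is normalized so that
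$k^{-1}\sum_j\Tr F_j^*F_j$ equals $N$ exactly. This multiplies $\cL$ by a
factor $1+O_P(N^{-2}+N^{-1}k^{-1/2})$, which changes none of these limits
when $k\leq N^2$.
\end{remark}

\subsection{Background and description of the proof}

The matrix of $\cL$ is not normal, and its $N^4$ entries are functions of
only $O(kN^2)$ random variables. Convergence to the Brown measure is now
known for polynomials in Ginibre and GUE matrices \cite{Han,CKMYZ}. Those
results concern matrices of size $N$, and do not cover tensor products of
two large random factors. The closest rigorous works on such tensor
products that we know of deal with random quantum channels. They give the
singular value distribution \cite{AN}, the eigenvalue distribution in the
self-adjoint case \cite{LSY}, and bounds on the second eigenvalue up to a
constant factor \cite{GJN}.

Our starting point is the proof of support convergence in the single ring
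theorem by Guionnet and Zeitouni \cite{GZ}. To invert a sum, they factor
out one term. What remains is the identity plus an $R$-diagonal element,
and by \cite{HL} the spectral radius of such an element is its $L^2$ norm.
They show that this bound survives small perturbations, and pass to
matrices through the Schwinger--Dyson equations of the Hermitization.

We use the same factorization, taking out the part of $\cL$ that contains
no jump. The remainder need not be $R$-diagonal, even in the limit. We
prove directly at finite $N$ that its spectral radius is still controlled
by an $L^2$ norm (Lemma \ref{lem-radius}), and this norm equals $1$ on the
edge of the lemon. The proof uses traces of high powers, as
Benaych-Georges \cite{BG} did for the single ring, and a centered
Weingarten expansion in the spirit of Bordenave and Collins \cite{BCo}.

To show that the lemon is filled we use Girko's Hermitization, as in
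\cite{GKZ}, so we must control small singular values. A Schwinger--Dyson
equation shows that the derivatives of $\cL$ nearly vanish between left
and right approximate eigenvectors (Lemma \ref{lem-SD}). This is a matrix
analogue of an argument of Mai, Speicher and Weber \cite{MSW}. We then
show that no such pair of vectors exists (Lemma \ref{lem-nondeg}). The
reason is that $\cL$ multiplies the rank of a low rank matrix by a large
factor. Playing a gain of dimension against the size of a net is also the
mechanism of \cite{Han}.

\subsection*{Notation}

In any dimension, $\Tr$ is the trace, $\tr$ is the normalized trace,
$\|\cdot\|$ is the operator norm and $\|x\|_2=(\tr x^*x)^{1/2}$. Singular
values are ordered as $s_1(x)\geq s_2(x)\geq\cdots$. Linear maps on the
Hilbert space $M_N(\C)$ are called superoperators. We write $a\otimes b$
for $v\mapsto avb$, so that $\Tr(a\otimes b)=\Tr a\Tr b$. We set
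$\Pi(v)=\tr(v)I$ and $v^\circ=v-\Pi(v)$. The norm
$$\|B\|_\wedge=\inf\Big\{\sum_j\|a_j\|\|b_j\|:B=\sum_ja_j\otimes b_j\Big\}$$
is submultiplicative, invariant under adjoints, and at least $\|B\|$.
Since $\Pi$ is the average of $U\otimes U^*$ over the unitary group,
$\|\Pi\|_\wedge\leq1$. The constants $C,c$ may vary, but do not depend on
$N$, $\eta$ or $\delta$. We always take $N$ large, and ``w.h.p.'' means
with probability tending to $1$.

\section{Preliminaries: the free model and a moment formula}

We work with the superoperator
$$A=\sqrt k(\cL+1-\Pi)\,.$$
It satisfies $\Pi A=0$, that is $A^*(I)=0$, and its eigenvalues are $0$
and the $z_j=\sqrt k(\lambda_j+1)$. With $t_j=\tr G_j$, define
$$W=\frac1k\sum_jG_j^*G_j\,,\qquad S=\sqrt k(W-I)\,,\qquad
M=\frac S2+i\alpha H\,,$$
$$M'=\frac1{2\sqrt k}\sum_j(\bar t_jF_j-t_jF_j^*)\,,\qquad
\Psi=\frac1{\sqrt k}\sum_j(G_j\otimes G_j^*-\Pi)\,,$$
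and $D=M\otimes I+I\otimes M^*$. Substituting $F_j=G_j-t_jI$ in
\eqref{eq-L} gives
\begin{equation}\label{eq-A}
A=A_0-[M',\cdot\,]\,,\qquad A_0=\Psi-D\,.
\end{equation}
By polar decomposition, $G_j=\sqrt k\,K_jW^{1/2}$, where the $K_j$ are the
blocks of a Haar isometry from $\C^N$ to $\C^{kN}$, independent of
$(W,H)$. Put
$$Z=\sqrt k\Big(\sum_jK_j\otimes K_j^*-\Pi\Big),\qquad
T=W^{1/2}\otimes W^{1/2}\,.$$
Since $\sqrt k\,\Pi(T-1)=\Pi D$, we have
\begin{equation}\label{eq-A0}
A_0=ZT-(1-\Pi)D\,,
\end{equation}
and $Z$ is independent of $(T,D)$.

For fixed $k$, the spectral measure of $W$ tends to $\pi_k$ and its
extreme eigenvalues tend to $x_\pm$. For $k\to\infty$, the spectral
measure of $S$ tends to $\varsigma$ and $\|S\|\to2$; see \cite{BY,HT}. In
the latter case, Male's theorem \cite{Male} shows that the normalized
trace and the norm of every polynomial in $(S,H)$ converge in probability
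to those of the same polynomial in $(\fs_1,\fs_2)$. In both cases, w.h.p.,
\begin{equation}\label{eq-norms}
\|M\|\leq C\,,\qquad\|M'\|\leq N^{-1/2}\,,\qquad\|\Psi\|\leq5\,,
\qquad\|A\|\leq C\,.
\end{equation}
Indeed, the $t_j$ are independent of the $F_j$ and have variance $N^{-2}$.
Given the $t_j$, the matrix $k^{-1/2}\sum\bar t_jF_j$ has the law of
$(k^{-1}\sum|t_j|^2)^{1/2}F_1$, which bounds $M'$. For $\Psi$ (compare
\cite{Pis}), Wick's formula writes $E(\Tr(G_1G_1^*)^p)^2$ as a sum of
positive terms indexed by permutations $\sigma$ of $2p$ points. It writes
$E\Tr(\Psi\Psi^*)^p$ as the same sum, restricted to $\sigma$ without fixed
points and weighted by $k^{\#\sigma-p}\leq1$, where $\#\sigma$ is the
number of cycles. So $E\|\Psi\|^{2p}\leq N^2E\|G_1\|^{4p}$, and it remains
to take $p=\lceil\log^2N\rceil$.

We next describe $\fm$. Let $\beta=(1/4+\alpha^2)^{1/2}$ and
$\rho=(1/4-\alpha^2)/\beta^2\in(-1,1]$. Let $\cE$ be the closed filled
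ellipse centered at $0$, with horizontal and vertical semi-axes
$\beta(1+\rho)$ and $\beta(1-\rho)$. The Brown measure of $\fm$ has
support $\cE$: it is uniform on $\cE$ if $\alpha>0$ \cite{BL}, and
semicircular on $\cE=[-1,1]$ if $\alpha=0$. For $a\notin\cE$, let
$\zeta=\zeta(a)$ be the solution of
$$a=\beta(\zeta^{-1}+\rho\zeta)\,,\qquad0<|\zeta|<1\,.$$

\begin{lemma}\label{lem-set}
For $a\notin\cE$, the element $a-\fm$ is invertible and
\begin{equation}\label{eq-res}
\tau(|a-\fm|^{-2})=\frac{|\zeta|^2}{\beta^2(1-|\zeta|^2)}\,.
\end{equation}
Moreover $2\cE\subset\Sigma_\alpha$, and $f<1$ outside $\Sigma_\alpha$.
\end{lemma}

\begin{proof}
Define polynomials by $U_{-1}=0$, $U_0=1$ and
$xU_n=\beta U_{n+1}+\beta\rho U_{n-1}$. On the full Fock space over
$\C^2$, the operator $U_n(\fm)$ maps the vacuum to the $n$th tensor power
of the unit vector $\beta^{-1}(1/2,i\alpha)$. So the $U_n(\fm)$ are
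orthonormal. By Bo\.zejko's inequality, the norm of an element of the
$n$th chaos is at most $n+1$ times its $L^2$ norm \cite{BS}. The series
$\beta^{-1}\sum_n\zeta^{n+1}U_n(\fm)$ thus converges in norm, and by the
recursion its sum is $(a-\fm)^{-1}$. This gives \eqref{eq-res}.

On the open set $O=\C\setminus\Sigma_\alpha$ we have $f\leq1$. By the
Cauchy--Schwarz inequality,
$$0\leq\Delta_z\,\tau\log(|z+\fd|^2+\eta^2)
\leq4\eta^2\tau\big((|z+\fd|^2+\eta^2)^{-2}\big).$$
On $O$, the right side is at most $4$ and tends to $0$ with $\eta$. So the
Brown measure of $-\fd$ does not charge $O$. By Schultz's theorem
\cite{Sch}, the Brown measure of a sum of two commuting elements is the
image of their joint Brown measure under addition. For $\fm\otimes1$ and
$1\otimes\fm$ the joint measure is the product measure. Hence the Brown
measure of $-\fd$ has support $2\cE$, and $2\cE\subset\Sigma_\alpha$.

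Finally, the spectrum of $\fd$ lies in $2\cE$. On $O$, therefore, $f$ is
smooth and $\Delta f=4\tau(|(z+\fd)^{-2}|^2)>0$. It has no local maximum
there, so it never equals $1$.
\end{proof}

We turn to the moments of $Z$. In the basis of matrix units, the entry
$((x,x'),(y,y'))$ of $Z$ and the entry $((y',y),(x',x))$ of $Z^*$ are both
equal to
\begin{equation}\label{eq-entry}
\sqrt k\sum_{i=1}^k\Big(K_i(x,y)\overline{K_i(x',y')}
-\frac{\delta_{xx'}\delta_{yy'}}{kN}\Big).
\end{equation}
Let $B_1,\ldots,B_q$ be deterministic superoperators and
$\epsilon_j\in\{1,*\}$. Expand
$\Tr(Z^{\epsilon_1}B_1\cdots Z^{\epsilon_q}B_q)$ in entries, and name the
indices of $Z^{\epsilon_j}$ by $x_j,x_j',y_j,y_j'$ as in \eqref{eq-entry}.
For permutations $\sigma,\sigma'$ of $\{1,\ldots,q\}$, let
$\Val(\sigma,\sigma')$ be the product of the entries of the $B_j$, summed
over all indices subject to
\begin{equation}\label{eq-constraints}
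x_j=x'_{\sigma(j)}\,,\qquad y_j=y'_{\sigma'(j)}\,,\qquad1\leq j\leq q\,.
\end{equation}
A sequence $\theta=(\theta_1,\ldots,\theta_\ell)$ of transpositions,
$\ell\geq0$, is {\it monotone} if the larger point moved by $\theta_r$ is
nondecreasing in $r$. It {\it touches} $j$ if some $\theta_r$ moves $j$.

\begin{lemma}\label{lem-wg}
For $q\leq N$,
\begin{equation}\label{eq-wg}
E\Tr(Z^{\epsilon_1}B_1\cdots Z^{\epsilon_q}B_q)=
\sum_{\sigma,\theta}(-1)^\ell k^{\#\sigma-q/2-\ell}N^{-q-\ell}
\Val(\sigma,\sigma\theta_1\cdots\theta_\ell)\,,
\end{equation}
where $\theta$ runs over the monotone sequences that touch every fixed
point of $\sigma$. In each term, $\sigma$ has at most $2\ell$ fixed points
and the exponent of $k$ is nonpositive.
\end{lemma}

\begin{proof}
We use the Weingarten formula together with the following absolutely
convergent expansion \cite{MN}. In dimension $kN\geq q$, the Weingarten
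function at a permutation $\pi$ of $q$ points equals
$(kN)^{-q}\sum(-kN)^{-\ell}$, summed over monotone $\theta$ with product
$\pi$.

Multiply out the $q$ factors \eqref{eq-entry}, and let $J$ be the set of
factors in which the second term is chosen. Apply the formula to the other
factors, and extend the permutations by the identity on $J$. The sum over
the indices $i$ gives $k^{\#\sigma}$. We obtain $(-1)^{|J|}$ times the
terms of \eqref{eq-wg}, summed over all $(\sigma,\theta)$ such that
$\sigma$ fixes, and $\theta$ does not touch, each point of $J$. The sum
over $J$ then cancels every pair that has an untouched fixed point. The
remaining $\sigma$ have at most $2\ell$ fixed points, so
$\#\sigma\leq(q+2\ell)/2$.
\end{proof}

We call the index pairs $\{a,b\}$ and $\{a',b'\}$ in an entry
$B_j((a,a'),(b,b'))$ the two {\it corners} of $B_j$. The constraints
\eqref{eq-constraints} join the $2q$ corners into $\kappa(\sigma,\sigma')$
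loops. If each $B_j$ has the form $a\otimes b$, then $\Val$ is a product
of traces, one for each loop.

As in the genus expansion of a product of two traces of Ginibre matrices,
$\kappa(\sigma,\sigma)$ counts the faces of a ribbon graph with two
vertices and $q$ edges. By Euler's formula it is at most $q+2$, with
equality exactly when the graph has two components, both planar. Composing
$\sigma'$ with a transposition changes $\kappa$ by at most one. So in
\eqref{eq-wg},
\begin{equation}\label{eq-genus}
\kappa\leq\kappa(\sigma,\sigma)+\ell\leq q+2+\ell\,.
\end{equation}

Let $\nu_N^z$ be the empirical measure of the singular values of $A-z$.

\begin{lemma}\label{lem-weak}
For every $z$, the measure $\nu_N^z$ converges weakly in probability to
the law of $|\mathsf a-z|$. Here $\mathsf a=\fc-\fd$ in the setting of
Theorem \ref{theo-lemon}. In the setting of Theorem \ref{theo-fixed},
$k^{-1/2}\mathsf a-1$ is the element \eqref{eq-freeL}.
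\end{lemma}

\begin{proof}
Right multiplication by $x^*$ has matrix $\bar x$, and
$((\bar G_j)_j,\bar M)$ has the law of $((G_j)_j,M)$. For fixed $k$, the
claim thus follows from \eqref{eq-A} and the asymptotic $*$-freeness of
the $G_j$, since $\Pi$ has rank one.

Let $k\to\infty$. Then $D$ converges to $\fd$ in $*$-moments. Fix $q$,
take $B_j=a_j\otimes b_j$ with bounded norms, and divide \eqref{eq-wg} by
$N^2$. Since $\kappa\leq2q$, the terms with $\ell>q$ sum to $o(1)$. By
\eqref{eq-genus}, any other term vanishes in the limit unless
$\kappa(\sigma,\sigma)=q+2$ and $\#\sigma=q/2+\ell$.

The first condition forbids edges between the two vertices, which means
that $\epsilon_{\sigma(j)}\neq\epsilon_j$ for all $j$. In particular
$\sigma$ has no fixed point, and the second condition forces $\ell=0$ and
$\sigma$ to be a pairing. By planarity it is non-crossing. Such a pairing
contributes the product, over the blocks of its Kreweras complement, of
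the normalized traces of the ordered products of the $B_j$. This is the
moment formula for a circular element free from the $B_j$ \cite{NS}.

The same computation applies to a product of two traces. The graph then
has four vertices, and the surviving terms have four components, so the
variance tends to $0$. Conditioning on $(W,H)$, we find that $(Z,D)$
converges to $(\fc,\fd)$ in $*$-moments, in probability. Finally
$\|A-(Z-D)\|_2\to0$ in probability, by \eqref{eq-A}, \eqref{eq-A0},
\eqref{eq-norms} and $\|T-1\|\to0$.
\end{proof}

\section{Absence of outliers}

This section is devoted to the following statement.

\begin{lemma}\label{lem-out}
Let $\cK\subset\C$ be compact. Assume that it is disjoint from
$\Sigma_\alpha$ in the setting of Theorem \ref{theo-lemon}, and from
$\sqrt k(\Lambda_k+1)$ in the setting of Theorem \ref{theo-fixed}. Then
w.h.p. $A$ has no eigenvalue in $\cK$.
\end{lemma}

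Two estimates are needed for its proof. The first plays the role of the
spectral radius lemma of \cite{GZ}.

\begin{lemma}\label{lem-radius}
Fix $C_0\geq1$ and $b\in(0,1)$. For $N$ large, for all $k\geq1$, and for
every deterministic $B$ with $\|B\|_\wedge\leq C_0$ and $\|B\|_2\leq b$,
$$P\big(\|(1-ZB)^{-1}\|\leq N^{1/4}\big)\geq1-N^{-2}\,.$$
\end{lemma}

\begin{proof}
Put $X=ZB$, $p=28$ and $n_0=\lceil\log^2N\rceil$. For $1\leq n\leq n_0$,
we apply \eqref{eq-wg} to $\Tr(X^nX^{*n})^p$, with $q=2pn$.

\noindent{\bf Step 1.}
The signs $\epsilon_j$ form $2p$ cyclic runs. Call $B_j$ and its corners
{\it special} if $\epsilon_j\neq\epsilon_{j+1}$, and {\it regular}
otherwise. A special $B_j$ equals $BB^*$ or $1$, and a regular one equals
$B$ or $B^*$. Inside a run, write $j^+=j+1$ if $\epsilon_j=1$ and
$j^+=j-1$ if $\epsilon_j=*$, whenever this point is in the same run. The
two corners of a regular factor are then $\{y_j,x_{j^+}\}$ and
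$\{y_j',x_{j^+}'\}$ for some $j$.

The constraints \eqref{eq-constraints} join primed to unprimed indices. So
only the $4p$ special corners can form loops of length one. If $h$ is the
number of corners in loops of length at least three, it follows that
$\kappa\leq q+2p-h/6$. Averaging this bound and \eqref{eq-genus}, with
weights $1/(2p)$ and $1-1/(2p)$, we get
\begin{equation}\label{eq-exponent}
\kappa-q-\ell\leq3-\frac{h+\ell}{12p}\,.
\end{equation}

\noindent{\bf Step 2.}
We count the terms with given $h$ and $\ell$. There are at most
$q^{2\ell}$ choices of $\theta$. Write
$\sigma'=\sigma\theta_1\cdots\theta_\ell$. If the corner $\{y_j,x_{j^+}\}$
lies in a loop of length two, then $\sigma(j^+)=\sigma'(j)^+$. If
furthermore $\theta$ does not touch $j$, this reads
$\sigma(j^+)=\sigma(j)^+$. So along the runs, each value of $\sigma$ is
determined by the preceding one, except at no more than $2p+h+2\ell$
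places. Choosing these places and the values there, we find at most
$q^{4p+2h+6\ell}$ terms.

\noindent{\bf Step 3.}
We bound $\Val$. Call a regular factor {\it good} if each of its corners
forms a loop of length two with a corner of another factor. If the two
corners of a regular factor form a loop with each other, then
$\sigma(j^+)=j^+$, and this happens at most $2\ell$ times. So at most
$2p+h+2\ell$ factors are not good.

Expand each of these in terms $a\otimes a'$ with $\|a\|=\|a'\|=1$, at a
cost $C_0^2$ per factor. A loop that meets no good factor then contributes
at most $N$. The other loops form a contraction of the good factors, of
Euclidean norm at most $Nb$, and of single matrices, of Euclidean norm at
most $\sqrt N$. Each summation index occurs in exactly two distinct
tensors. By repeated use of the Cauchy--Schwarz inequality, the
contraction is at most the product of the Euclidean norms. This gives $b$
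for each good factor and $\sqrt N$ for each corner, hence $N$ for each
loop. Therefore
$$|\Val(\sigma,\sigma')|\leq N^\kappa b^q(C_0^2/b)^{2p+h+2\ell}\,.$$

\noindent{\bf Step 4.}
Combining the three steps,
$$E\|X^n\|^{2p}\leq N^3b^q(Cq)^{4p}\sum_{h,\ell\geq0}
\big((Cq)^6N^{-1/(12p)}\big)^{h+\ell}\leq N^4b^{2pn}\,.$$
By Markov's inequality, with probability at least $1-n_0N^{-3}$ we have
$\|X^n\|\leq N^{1/8}b^n$ for all $n\leq n_0$. Then $\|X^{n_0}\|\leq1/2$,
and the Neumann series gives $\|(1-X)^{-1}\|\leq2N^{1/8}/(1-b)$.
\end{proof}

The rank one term $\Pi D$ in \eqref{eq-A0} could create isolated
eigenvalues. The second estimate rules this out. For $z\notin2\cE$ define
$$g(z)=\frac1{2\pi i}\oint\tau\big((a-\fm)^{-1}(z+a+\fm^*)^{-1}\big)\,da\,,$$
where the contour surrounds $\cE$ and leaves $-z-\cE$ outside.

\begin{lemma}\label{lem-g}
The function $g$ has no zero in $\C\setminus2\cE$.
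\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq-g}
g(z)=\frac z{\pi\beta^2}\int_1^\infty
\frac{\sqrt{1-x^{-2}}}{\big(\zeta(zx/2)^{-1}-\zeta(zx/2)\big)^2}\,dx\,.
\end{equation}
Both sides are analytic in $\C\setminus2\cE$, so we may take $z>0$ large.
Open the contour to the line $\Re a=-z/2$, on which $z+a=-\bar a$. By
\eqref{eq-res},
$$g(z)=\frac1{2\pi\beta^2}\int_\R\frac{|\zeta|^2}{1-|\zeta|^2}\,dy\,,
\qquad\zeta=\zeta(-z/2+iy)\,.$$
The level set $\{|\zeta|=t\}$ is the ellipse with semi-axes
$\beta(t^{-1}\pm\rho t)$. Put $x=2\beta(t^{-1}+\rho t)/z$. The part of the
line where $|\zeta|>t$ is empty if $x\leq1$, and otherwise has length
$2\beta(t^{-1}-\rho t)\sqrt{1-x^{-2}}$. Hence
$$g(z)=\frac2{\pi\beta}\int_0^{\zeta(z/2)}
\frac{(1-\rho t^2)\sqrt{1-x^{-2}}}{(1-t^2)^2}\,dt\,.$$
Taking $x$ as the variable, so that $t=\zeta(zx/2)$, gives \eqref{eq-g}.

Since $|\zeta|<1$ and $|\rho|\leq1$, the real and imaginary parts of
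$\zeta^{-1}-\zeta$ have the same signs as those of
$\zeta^{-1}+\rho\zeta$. In \eqref{eq-g}, these are the signs of $\Re z$
and $\Im z$. If $z$ is in an open quadrant, the integrand therefore stays
in one open half plane. If $z$ is on an axis, the integrand is real and of
constant sign. In both cases the integral is not zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-out}]
Consider first the setting of Theorem \ref{theo-lemon}. By Lemma
\ref{lem-set}, $\cK$ is disjoint from $2\cE$ and $\max_\cK f<1$. The
convergence of norms of polynomials in $(S,H)$ shows that, w.h.p., the
resolvent of $M$ is bounded outside any fixed neighborhood of $\cE$. So
for $z\in\cK$,
\begin{equation}\label{eq-R}
R_z:=(z+D)^{-1}=\frac1{2\pi i}\oint(a-M)^{-1}\otimes(z+a+M^*)^{-1}\,da\,,
\end{equation}
with a fixed contour close to $\cE$. This formula shows that
$\|R_z\|_2^2\to f(z)$ and $\tr R_z(I)\to g(z)$, uniformly on $\cK$ and in
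probability. Recall that $\|T-1\|\to0$ and that $0\notin\cK$. With Lemma
\ref{lem-g} we obtain $b<1$ such that w.h.p., for all $z\in\cK$,
\begin{equation}\label{eq-three}
\|R_z\|_\wedge\leq C\,,\qquad\|TR_z\|_2\leq b\,,\qquad
|z\tr R_z(I)|\geq c\,.
\end{equation}

These bounds also hold in the setting of Theorem \ref{theo-fixed}. There
$M$ is Hermitian, and \eqref{eq-R} holds with a contour around its
limiting spectrum. Writing $z=\sqrt k(\lambda+1)$, we have
$$\|TR_z\|_2^2\to\frac1k\iint\frac{xy\,\pi_k(dx)\pi_k(dy)}
{|\lambda+(x+y)/2|^2}\,,\qquad
\tr R_z(I)\to\frac1{\sqrt k}\int\frac{\pi_k(dx)}{\lambda+x}\,.$$
For $\lambda\notin\Lambda_k$, the first limit is less than $1$ and the
second is not zero. Also $z\neq0$, since $-1\in\Lambda_k$.

We now condition on $(W,H)$ satisfying \eqref{eq-three} and $\|M\|\leq C$.
As $\Pi D$ has rank one and $1-\tr DR_z(I)=z\tr R_z(I)$,
$$\tilde R_z:=(z+(1-\Pi)D)^{-1}=R_z+\frac{R_z\Pi DR_z}{z\tr R_z(I)}\,.$$
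So $B_z=T\tilde R_z$ satisfies $\|B_z\|_\wedge\leq C$ and
$\|B_z\|_2\leq b+C/N$. By \eqref{eq-A0},
$$A_0-z=(ZB_z-1)\tilde R_z^{-1}\,.$$
Apply Lemma \ref{lem-radius} at the $O(N)$ points of an $N^{-1/2}$-net of
$\cK$. W.h.p., $\|(A_0-z)^{-1}\|\leq CN^{1/4}$ at all these points. Since
w.h.p. $\|A-A_0\|\leq2N^{-1/2}$, the operator $A-z$ is then invertible for
every $z\in\cK$.
\end{proof}

\section{Small singular values}

Fix the absolute constants
$$L=4^6\,,\qquad p=150L\,,\qquad c_0=\frac1{12p}\,,\qquad
k_0=\frac{150}{c_0^2}\,.$$
In this section $k\geq k_0$ and $z\neq0$ is fixed. Constants may depend on
$z$, but not on $k$. We prove the following bound, which holds at all
scales.

\begin{lemma}\label{lem-wegner}
There are events $\cG_N$ with $P(\cG_N)\to1$ such that, for all
$\eta\in(0,1/2)$,
$$E\big[{\bf 1}_{\cG_N}\,\nu_N^z([0,\eta])\big]\leq\frac C{|\log\eta|^2}\,.$$
\end{lemma}

The proof compares an upper and a lower bound on the quantity
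$$\Gamma(u,v)=\Big(\frac1k\sum_{j=1}^k\big\|\big(u^*F_jv
-\tfrac12F_j(vu^*+u^*v)\big)^\circ\big\|_2^2\Big)^{1/2}.$$
Let $Q$ and $Q'$ be the spectral projections of $|A-z|$ and $|(A-z)^*|$ on
$[0,\eta]$. Let $G,G'$ be two further independent Ginibre matrices, let
$E'$ be the expectation over them, and set
$\Xi=E'\,\Gamma(Q'(G'),Q(G))^2$.

\begin{lemma}\label{lem-SD}
For all $\eta>0$, we have $E\,\Xi\leq C\eta$.
\end{lemma}

\begin{proof}
Let $(e_\mu)$ be a basis of the traceless matrices, orthonormal for $\Tr$.
Write $F_j=N^{-1/2}\sum_\mu w_{j\mu}e_\mu$, with $w_{j\mu}$ standard
complex Gaussian variables. Let $(\xi_\iota)$ list the real and imaginary
parts of the $\sqrt2\,w_{j\mu}$, and put
$\partial_\iota=\partial/\partial\xi_\iota$. Consider the Hermitization
$$\bH=\begin{pmatrix}0&A-z\\(A-z)^*&0\end{pmatrix}.$$
Let $\varphi$ be smooth and nondecreasing, with bounded derivative,
$|\varphi|\leq2$, and $\varphi(x)=x/\eta$ on $[-\eta,\eta]$. Gaussian
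integration by parts gives the Schwinger--Dyson equation
\begin{equation}\label{eq-SD}
E\sum_\iota\tr\big(\partial_\iota(\varphi(\bH))\,\partial_\iota\bH\big)
=E\tr\Big(\varphi(\bH)\sum_\iota(\xi_\iota\partial_\iota
-\partial_\iota^2)\bH\Big).
\end{equation}
The part $A_2$ of $A$ that depends on the $F_j$ is homogeneous of degree
two, so
$\sum_\iota(\xi_\iota\partial_\iota-\partial_\iota^2)A=2(A_2-EA_2)$. It is
$k^{-1/2}$ times a sum of $k$ independent terms, of norms at most
$2\|F_j\|^2$. Hence $E\|A_2-EA_2\|_2^2\leq C$, and the right side of
\eqref{eq-SD} is at most $C$.

In an eigenbasis of $\bH$ with eigenvalues $h_a$, the summand on the left
is
$$\frac1{2N^2}\sum_{a,b}\frac{\varphi(h_a)-\varphi(h_b)}{h_a-h_b}\,
|(\partial_\iota\bH)_{ab}|^2\,,$$
where the quotient is $\varphi'(h_a)$ if $h_a=h_b$. All terms are
nonnegative. Keeping those with $|h_a|,|h_b|\leq\eta$, we get
$E\sum_\iota\|Q'(\partial_\iota A)Q\|_2^2\leq C\eta$. With
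$\bar\partial_{j\mu}=\partial/\partial\bar w_{j\mu}$, the parallelogram
identity gives
\begin{equation}\label{eq-dbar}
E\sum_{j,\mu}\|Q'(\bar\partial_{j\mu}A)Q\|_2^2\leq C\eta\,.
\end{equation}
On the other hand, by \eqref{eq-L},
$$\tr\big(u^*\,\bar\partial_{j\mu}A(v)\big)=\frac1{\sqrt{kN}}
\tr\Big(e_\mu^*\big(u^*F_jv-\tfrac12F_j(vu^*+u^*v)\big)\Big).$$
The squared moduli of these numbers sum to $N^{-2}\Gamma(u,v)^2$. Since
$E'|\tr(G'^*B(G))|^2=N^{-2}\|B\|_2^2$ for any superoperator $B$, the sum
in \eqref{eq-dbar} equals $\Xi$.
\end{proof}

\begin{lemma}\label{lem-nondeg}
W.h.p. the following holds. For all $\delta\in(0,1]$ and all $u,v$ with
$\|u\|,\|v\|\leq1$ and $\|u\|_2,\|v\|_2\geq\delta$,
\begin{equation}\label{eq-nondeg}
\|(A-z)v\|_2+\|(A-z)^*u\|_2+\Gamma(u,v)\geq\exp(-C\delta^{-1/2})\,.
\end{equation}
\end{lemma}

\begin{proof}
Steps 1 and 2 show that an approximate eigenvector has rank proportional
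to $N$, in a quantitative sense. Step 3 shows that $\Gamma$ is not small
on such matrices.

We work on the event where \eqref{eq-norms} holds and
$k^{-1}\sum\|F_j\|_2^2\leq4$. The letter $s$ denotes a power of $1/2$ not
exceeding a small absolute constant $s_*$, and $\varepsilon=s^3$. We will
use that a circularly symmetric Gaussian vector $\xi$ with covariance $V$
satisfies, for every $\xi_0$,
\begin{equation}\label{eq-gauss}
Ee^{-|\xi-\xi_0|^2}\leq\det(1+V)^{-1}\,.
\end{equation}

\noindent{\bf Step 1.}
We show that w.h.p., for all integers $1\leq r\leq c_0N$ and all
$s\leq r/N$,
\begin{equation}\label{eq-expand}
\|\Psi(y)-y'-\lambda I\|_2\geq s^3
\end{equation}
whenever $\|y\|\leq1$, $\rank y\leq Lr$, $s_r(y)\geq s$,
$\rank y'\leq2Lr$ and $\lambda\in\C$. The same then holds for $\Psi^*$,
which has the law of $\Psi$.

Let $n=\lfloor N/2\rfloor$. Write $[x]$ for the matrix $x$ with all
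entries outside the block $\{1,\ldots,n\}\times\{n+1,\ldots,2n\}$ set to
zero. If \eqref{eq-expand} fails, then $y''=[y']$ satisfies
$\|[\Psi(y)]-y''\|_2\leq\varepsilon$, $\rank y''\leq2Lr$ and
$\|y''\|_2\leq6$.

Any set of matrices of rank at most $R$ with $\|\cdot\|_2\leq6$ contains
an $\varepsilon$-net for $\|\cdot\|_2$ of size $(C/\varepsilon)^{4RN}$. To
see this, write each matrix as $ab^*$ with $a$ an $N\times R$ isometry,
and use volumetric nets, in operator norm for $a$ and in Euclidean norm
for $b$. So the pairs $(y,y'')$ have a net of size at most $s^{-48LrN}$,
and some pair in the net satisfies
\begin{equation}\label{eq-ball}
\|[\Psi(y)]-y''\|_2\leq7\varepsilon\,.
\end{equation}

Fix such a pair. The block of $\Psi(y)$ is $k^{-1/2}\sum_jX_jyY_j^*$,
where $X_j$ and $Y_j$ consist of the first $n$ and the next $n$ rows of
$G_j$. Given the $Y_j$, its rows are independent Gaussian vectors with
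covariance $V/N$, where $V=k^{-1}\sum_jY_jy^*yY_j^*$. By Markov's
inequality and \eqref{eq-gauss}, the probability of \eqref{eq-ball} is at
most
\begin{equation}\label{eq-det}
e^{49rN}\,E\det\Big(1+\frac{rV}{N\varepsilon^2}\Big)^{-n}.
\end{equation}
The matrix $y^*y$ dominates $s^2$ times a projection of rank $r$. Form
$\lfloor k/p\rfloor\geq k/(2p)$ disjoint groups of $p$ indices $j$. Then
$V$ dominates $s^2/(2p)$ times an average of copies of $YY^*$, where $Y$
is an $n\times pr$ Gaussian matrix with entries of variance $1/N$. The
function $\det^{-n}$ is convex and decreasing on positive definite
matrices. Using $r/N\geq s$, and putting $n'=\lfloor n/2\rfloor\geq N/5$,
we bound the expectation in \eqref{eq-det} by
$$E\det\Big(1+\frac{Y^*Y}{2ps^3}\Big)^{-n'}
\leq(2ps^3)^{prn'}E\det(Y^*Y)^{-n'}\,.$$
Now $\det(NY^*Y)$ is a product of $pr$ independent Gamma variables, with
parameters $a=n,\ldots,n-pr+1$. The moment of order $-n'$ of each is at
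most $(a-n')^{-n'}$, and $a-n'\geq N/12$. So the last display is at most
$(24ps^3)^{prn'}\leq s^{2prN/5}=s^{60LrN}$.

The union bound over the net gives $e^{49rN}s^{12LrN}\leq s^{rN}$. The sum
of these bounds over $r$ and $s$ tends to $0$.

\noindent{\bf Step 2.}
Fix a constant $C_1$. We claim that for every $\delta\in(0,1]$ there is a
power of $1/2$, denoted $s(\delta)$, with
$\exp(-C\delta^{-1/2})\leq s(\delta)\leq s_*$ and the following property.
On the event of Step 1, if $\|x\|\leq1$, $\|x\|_2\geq\delta$,
$\|a\|,\|b\|\leq C_1$, $\lambda\in\C$ and
$$e:=\|\Psi(x)-ax-xb-\lambda I\|_2\leq s(\delta)\,,$$
then $s_{\lceil c_0N\rceil}(x)\geq s(\delta)$. The same holds for
$\Psi^*$.

Suppose that $s_r(x)\geq s$, where $r\leq c_0N$ and
$s\leq\min(r/N,1/(6+2C_1))$. Let $y$ be the truncation of $x$ to its $Lr$
largest singular values, and take $y'=ay+yb$. Then \eqref{eq-expand} gives
$$s^3\leq e+(5+2C_1)\,s_{Lr}(x)\,.$$
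So $s_{Lr}(x)\geq s^4$ as soon as $e\leq s^4$. In other words, we can pass
from $(r,s)$ to $(Lr,s^4)$.

We start from $r=\lceil\delta^2N/2\rceil$, for which
$s_r(x)^2\geq\delta^2/2$, and from the largest $s\leq c\delta^2$, with $c$
small. We stop as soon as $r>c_0N$. The number $J$ of iterations satisfies
$L^J\leq2/\delta^2$, that is $4^J\leq(2/\delta^2)^{1/6}$. The final value
$s(\delta)$ of $s$ thus satisfies
$$|\log s(\delta)|\leq(2/\delta^2)^{1/6}\log(C/\delta^2)
\leq C\delta^{-1/2}\,.$$

\noindent{\bf Step 3.}
Let $r=\lceil c_0N\rceil$. We show that w.h.p., for all $s$,
\begin{equation}\label{eq-grad}
\Big(\frac1k\sum_j\|(wF_jv-F_jx)^\circ\|_2^2\Big)^{1/2}\geq s^3
\end{equation}
whenever $v,w,x$ are contractions, $s_r(v)\geq s$, and
$s_r(w-\lambda I)\geq s$ for all $|\lambda|\leq1$.

Fix such a triple. For a unit vector $\xi$, put
$\lambda(\xi)=\xi^*w\xi$. We first check that every subspace of
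codimension at most $r-2$ contains a unit vector with
\begin{equation}\label{eq-turn}
|w\xi-\lambda(\xi)\xi|\geq s/5\,.
\end{equation}
If not, then $|\xi'^*w\xi|<s/5$ for all orthonormal $\xi,\xi'$ in the
subspace. Fix a unit vector $\xi_0$ in it, and let $\xi\perp\xi_0$ be
another. Applying the bound to the pairs $(\xi,\xi_0)$, $(\xi_0,\xi)$ and
$(\xi_0\pm\xi)/\sqrt2$ gives $|\lambda(\xi)-\lambda(\xi_0)|<4s/5$. So
$|(w-\lambda(\xi_0))\xi|<s$ on the unit sphere of a subspace of
codimension at most $r-1$. This contradicts
$s_r(w-\lambda(\xi_0)I)\geq s$.

We can therefore choose, one after the other, $r'=\lfloor r/4\rfloor$ unit
vectors $\xi_l$ satisfying \eqref{eq-turn}, such that the planes spanned
by $(\xi_l,w\xi_l)$ are mutually orthogonal. Indeed, each earlier plane
imposes four linear conditions. Let $\xi_l'$ be a unit vector of the $l$th
plane orthogonal to $\xi_l$. Consider matrices $F=\sum_l\xi_l\chi_l^*$,
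with the $\chi_l$ in the span of the first $r$ left singular vectors of
$v$. For these,
$$\xi_l'^*(wFv-Fx)=(\xi_l'^*w\xi_l)\,\chi_l^*v\,,$$
and hence $\|wFv-Fx\|_2\geq(s^2/5)\|F\|_2$. It follows that the map
$F\mapsto(wFv-Fx)^\circ$ on traceless matrices has at least
$rr'-2\geq c_0^2N^2/5$ singular values that are at least $s^2/5$.

By \eqref{eq-gauss}, the probability that the left side of \eqref{eq-grad}
is at most $7\varepsilon$ is bounded by
$$e^{49N^2}\Big(1+\frac1{25ks^2}\Big)^{-kc_0^2N^2/5}
\leq e^{49N^2}\Big(1+\frac1{25k_0s^2}\Big)^{-30N^2}
\leq e^{49N^2}s^{30N^2}\,.$$
Here we used that $(1+t/k)^k$ increases with $k$. The set of admissible
triples contains an $\varepsilon$-net for the operator norm of size
$(3/\varepsilon)^{6N^2}\leq s^{-24N^2}$. Moving to the net changes the
left side of \eqref{eq-grad} by at most $6\varepsilon$. A union bound over
the net and over $s$ proves the claim.

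\noindent{\bf Step 4.}
Let $u,v$ be as in the statement. We may assume that
$\|(A-z)^*u\|_2\leq|z|\delta/2$. Since $(A-z)^*I=-\bar zI$,
$$|z|\,|\tr u|\leq\|(A-z)^*u\|_2+C\|u^\circ\|_2\,.$$
Together with $\delta\leq|\tr u|+\|u^\circ\|_2$, this gives
$\|u^\circ\|_2\geq2c\delta$ for some $c\in(0,1]$.

Set $s=s(c\delta)$. We may also assume that the first two terms of
\eqref{eq-nondeg} are at most $s$. By \eqref{eq-A} and \eqref{eq-norms},
Step 2 applies to $x=v$. With $\Psi^*$ in place of $\Psi$, it applies to
$x=(u-\lambda I)/2$ for each $|\lambda|\leq1$, because $(A-z)^*I$ is
scalar and $\|x\|_2\geq\|u^\circ\|_2/2$. So $v$, $w=u^*$ and $(vw+wv)/2$
form an admissible triple in Step 3, and $\Gamma(u,v)\geq s^3$. This
proves \eqref{eq-nondeg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-wegner}]
Let $\cG_N$ be the event of Lemma \ref{lem-nondeg}, and put
$\omega=\nu_N^z([0,\eta])=\tr Q=\tr Q'$. Fix an outcome in $\cG_N$ with
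$\omega>0$, and let $v=Q(G)$ and $u=Q'(G')$.

We have $E'\|v\|_2^2=\omega$ and $E'\|v\|_2^4\leq2\omega^2$. By the
Paley--Zygmund inequality, $\|v\|_2^2\geq\omega/2$ with probability at
least $1/8$. Since $G-v$ is centered and independent of $v$, we also have
$E'\|v\|\leq E'\|G\|\leq C$. So there is a constant $C_2\geq1$ such that
both $\|v\|_2^2\geq\omega/2$ and $\|v\|\leq C_2$ hold with probability at
least $1/16$. The same is true, independently, of $u$. Apply
\eqref{eq-nondeg} to $u/C_2$ and $v/C_2$, and take the expectation $E'$.
This gives
$$2\eta+\Xi^{1/2}\geq\frac1{256}\exp(-C\omega^{-1/4})\,.$$
If $\omega\geq|\log\eta|^{-2}$ and $\eta$ is below a small constant, the
right side exceeds $3\eta^{1/4}$, and so $\Xi\geq\eta^{1/2}$. By Lemma
\ref{lem-SD}, this has probability at most $C\eta^{1/2}$. Hence
$E[{\bf 1}_{\cG_N}\omega]\leq|\log\eta|^{-2}+C\eta^{1/2}$. For larger
$\eta$ the lemma is trivial.
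\end{proof}

\section{Convergence of the spectrum -- proof of Theorems
\ref{theo-lemon} and \ref{theo-fixed}}

We use Girko's method in the form of \cite[Lemma 4.3]{BCh}. Suppose that
for almost every $z$, the measures $\nu_N^z$ converge weakly in
probability to a deterministic $\nu^z$, and that $\log$ is uniformly
integrable for them in probability. Then the empirical eigenvalue measure
of $A$ converges weakly in probability to
$(2\pi)^{-1}\Delta_z\int\log x\,\nu^z(dx)$.

Let $k\geq k_0$ and $z\neq0$. Lemma \ref{lem-wegner} gives, for
$\eta<1/2$,
$$E\Big[{\bf 1}_{\cG_N}\int_{[0,\eta]}|\log x|\,\nu_N^z(dx)\Big]
\leq\frac C{|\log\eta|}+\int_0^\eta\frac{C\,dx}{x|\log x|^2}
=\frac{2C}{|\log\eta|}\,.$$
By \eqref{eq-norms}, the supports of the $\nu_N^z$ are bounded w.h.p. So
$\log$ is uniformly integrable in probability. With Lemma \ref{lem-weak},
this proves the convergence of the empirical measures in both theorems.

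\medskip\noindent{\bf Proof of Theorem \ref{theo-lemon}.}
It remains to prove the Hausdorff convergence. Fix $\varepsilon>0$, and
cover $\Sigma_\alpha$ by finitely many open discs of radius $\varepsilon$
centered in $\Sigma_\alpha$. Each has positive mass for $\mu_\alpha$, so
w.h.p. each contains some $z_j$. Conversely, w.h.p. all $|z_j|$ are at
most $C$. Lemma \ref{lem-out}, applied to
$\cK=\{|z|\leq C:{\rm dist}(z,\Sigma_\alpha)\geq\varepsilon\}$, shows that
w.h.p. all $z_j$ are within $\varepsilon$ of $\Sigma_\alpha$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{theo-fixed}.}
Lemma \ref{lem-out} and \eqref{eq-norms} hold for every $k\geq2$, and give
$\max_j{\rm dist}(\lambda_j,\Lambda_k)\to0$ in the same way. It remains to
find the gap.

If $\Re\lambda>-x_-$, then $|\lambda+(x+y)/2|^2>(x-x_-)(y-x_-)$ for
$x,y\in[x_-,x_+]$. The double integral in the definition of $\Lambda_k$ is
then strictly less than
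$$\Big(\int\frac{x\,\pi_k(dx)}{x-x_-}\Big)^2
=\Big(\frac k{2\pi}\int_{x_-}^{x_+}\sqrt{\frac{x_+-x}{x-x_-}}\,dx\Big)^2
=k\,.$$
So $\Lambda_k\subset\{\Re\lambda\leq-x_-\}$, and for every $\varepsilon>0$
we have $\gamma_N\geq x_--\varepsilon$ w.h.p.

For the opposite bound, let $W'=k^{-1}\sum_jF_j^*F_j$, whose spectral
measure also tends to $\pi_k$. By the Dyson expansion, for $t>0$ the
difference $e^{t\cL}-e^{-tW'/2}\otimes e^{-tW'/2}$ is a sum of integrals
of maps $a\otimes a^*$. Each of these has trace $|\Tr a|^2\geq0$. Hence
$$N^{-2}+e^{-t\gamma_N}\geq\tr e^{t\cL}\geq\big(\tr e^{-tW'/2}\big)^2.$$
For fixed $t$, it follows that w.h.p.
$$\gamma_N\leq-\frac2t\log\int e^{-tx/2}\,\pi_k(dx)+\varepsilon\,.$$
As $t\to\infty$, the right side tends to $x_-+\varepsilon$. So
$\gamma_N\to x_-=(1-k^{-1/2})^2$ in probability. \qed

\end{document}
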